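\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\cal A}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\bf The static effective Lagrangian of a dense fermionic medium
in $QED_{2+1}$ to all orders in the field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All static one-loop $n$-photon vertices of a cold dense medium are calculated
exactly for momenta obeying $\sum|{\bf k}_j|<4k_F$. They are generated by a
cubic polynomial in $A_0$ which contains neither gradients nor the vector
potential. For smooth localized fields of arbitrary strength the series of
vertices is proved to converge at high density. Its sum differs from the
polynomial by less than any power of $1/\mu$. For fields analytic in a strip of
half-width $\delta$ the difference decreases at the exponential rate $4\delta$,
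and this rate is optimal. The Lagrangian obtained gives no attraction between
like charges.
\end{abstract}

\section{Introduction}

The one-loop action of an inhomogeneous electromagnetic field is in general
nonlocal, and one usually expands it either in gradients or in the amplitude.
At finite density even the quadratic term is complicated; see \cite{HK} for a
recent calculation in even space-time dimensions. Skalozub and Tishchenko
\cite{ST} proposed that a dense medium in $QED_{2+1}$ is much simpler. They kept
the asymptotic forms of the first three static vertices at $\mu\gg m$ and
dropped the others by counting powers of $\mu$. This gave a cubic effective
Lagrangian ($EL$), with no estimate of the error.

Several exact results have been obtained since. The static two-point functions
of planar Dirac fermions are known at all momenta \cite{Pyat,PPV,SS}. For
$|{\bf k}|<2k_F$ the density response is constant and the transverse response is
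zero. The induced Chern--Simons term disappears at $\mu^2>m^2$ \cite{SSS}. For
the nonrelativistic planar gas, Feldman, Kn\"orrer, Sinclair and Trubowitz
\cite{FKST} (see also \cite{NM}) proved that a static loop with $n>2$ density
vertices vanishes if the $n$ shifted Fermi discs have a common point. This is
the closest predecessor of our Section 2, and the geometric condition used there
is theirs. Beyond perturbation theory, expansions of the scattering phase in
powers of the energy are known for the Dirac operator in three space dimensions
\cite{BR}. For Schr\"odinger operators in even dimensions such expansions are
known to terminate (see for example \cite{BW}).

Our aim is to find the $EL$ with every vertex included and with a proved error
bound. In Section 2 we calculate the Dirac loops with any number of charge and
current vertices, at any $\mu>|m|$. In Section 3 we sum the whole series,
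including the loops whose momenta violate the geometric condition, without
assuming that the field is weak. To our knowledge the all-order vertices, the
convergence of the series and the optimal exponential bound are new. They
justify the polynomial form of the electric part of the $EL$ of \cite{ST}, and
they show that its two magnetic terms are absent. Section 4 describes the
consequences for static charges.

\section{The one-loop static vertices in a dense fermionic medium}

We consider one two-component fermion at zero temperature, with $\mu>|m|$ and
$k_F=\sqrt{\mu^2-m^2}$. Put $\phi=eA_0$, $a_i=eA_i$,
$b=\partial_1a_2-\partial_2a_1$ and
\begin{equation}
H=H_0-\A,\qquad H_0=\sigma\cdot p+m\sigma_3,\qquad \A=\phi+\sigma\cdot a,
\qquad R(z)=(H_0-z)^{-1}.
\end{equation}
The fields are real Schwartz functions of $x\in{\mathbb R}^2$. The action per
unit time, with vacuum and medium taken together, is $\Gamma=\sum_n\Gamma_n$,
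where
\begin{equation}\label{ser}
\Gamma_n=-\frac1n\int\frac{d\omega}{2\pi}\,\Tr\,[\A R(\mu+i\omega)]^n .
\end{equation}
The limits in $\omega$ are symmetric, as in the Matsubara sum.

Only $\Gamma_1$ and $\Gamma_2$ need renormalization. In a gauge-invariant scheme
a constant $a$ has no effect and a constant $\phi$ shifts $\mu$. Hence
$\Gamma_1=P'(\mu)\int\phi\,d^2x$, and the zero-momentum part of $\Gamma_2$ is
$\frac12P''(\mu)\int\phi^2d^2x$. Here $P$ is the pressure of the free gas,
\begin{equation}
P(\mu)=\frac{\mu^3-3m^2\mu+2|m|^3}{12\pi}.
\end{equation}
A regulator may also leave a $\mu$-independent Chern--Simons term \cite{Red},
which we count as part of the classical Lagrangian.

In momentum space the trace in eq.(\ref{ser}) is the integral, with measure
$(2\pi)^2\delta(\sum k_j)\prod d^2k_j/(2\pi)^2$, of the ordered loop
\begin{equation}\label{loop}
\ell_n(z)=\int\frac{d^2p}{(2\pi)^2}\,{\rm tr}\prod_{j=1}^n
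\hat\A(k_j)\,\frac{z+m\sigma_3+\sigma\cdot(p+Q_j)}{(p+Q_j)^2+m^2-z^2},
\qquad Q_j=-\sum_{i\le j}k_i .
\end{equation}
For $\omega\ne0$ all the denominators have the same nonzero imaginary part.
They can therefore be combined with Feynman parameters $\alpha_j\ge0$,
$\sum\alpha_j=1$. With $l=p+\sum\alpha_jQ_j$ the denominator becomes
$(l^2+D)^n$, where
\begin{equation}
D=\varepsilon_\alpha^2-z^2,\qquad \varepsilon_\alpha^2=m^2+v,\qquad
v=\sum\alpha_jQ_j^2-\Big(\sum\alpha_jQ_j\Big)^2 .
\end{equation}

Let $r$ be the radius of the smallest disc containing $Q_1,\dots,Q_n$. Then
\begin{equation}\label{geo}
0\le v\le r^2,\qquad r\le\frac14\sum_j|k_j| .
\end{equation}
The first relation follows from $v=\min_c\sum\alpha_j(Q_j-c)^2$. The second is a
classical property of a closed polygon, here the one with vertices $Q_j$ and
sides $k_j$. Take two points $Y_1,Y_2$ that divide its perimeter in half. For
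any point $Q$ of the polygon, $|Q-\frac12(Y_1+Y_2)|\le\frac12(|Q-Y_1|+|Q-Y_2|)$,
which is at most a quarter of the perimeter.

Let first $n\ge3$. After averaging over the direction of $l$, the numerator in
eq.(\ref{loop}) has the form $\sum_{j\le n/2}c_j\,(l^2)^j$. Each $c_j$ is a
polynomial in $z$, $\alpha$ and the external momenta, of degree at most $n-2j$
in $z$. Since $j<n-1$, all the integrals over $l$ converge, and
\begin{equation}\label{rat}
\ell_n(z)=\frac1{4\pi}\sum_{j=0}^{[n/2]}j!\,(n-j-2)!\int d\alpha\,
\frac{c_j}{(\varepsilon_\alpha^2-z^2)^{\,n-1-j}},\qquad
\int d\alpha=\frac1{(n-1)!}.
\end{equation}
The integrand is rational in $z$. By eq.(\ref{geo}), $\ell_n$ continues
analytically to the whole half-plane ${\rm Re}\,z>\sqrt{m^2+r^2}$, and it is
$O(z^{2-n})$ at infinity. If $r<k_F$, the line $z=\mu+i\omega$ lies in this
half-plane and the contour can be closed to the right. For $n\ge4$ the result is
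zero.

For $n=3$ only the arc at infinity contributes: a function $c/z+O(z^{-2})$ gives
$c/2$. The coefficient $c$ does not depend on $m$ or $Q_j$. Setting these to
zero, we find
\[
(c_0,c_1)=(2z^3,\,6z)\ \ \mbox{for }\phi\phi\phi,\qquad
(c_0,c_1)=(2z^3,\,2z)\,\delta_{ij}\ \ \mbox{for }\phi\,a_ia_j .
\]
For an odd number of $a$'s both coefficients vanish, because the trace of an odd
number of matrices $\sigma_1,\sigma_2$ is zero. The leading term of
eq.(\ref{rat}) is $(c_0/z^4-c_1/z^2)/8\pi$. It cancels for $\phi\,a_ia_j$, so
that
\begin{equation}\label{three}
\ell_3=-\frac{\hat\phi(k_1)\hat\phi(k_2)\hat\phi(k_3)}{2\pi z}+O(z^{-2}),\qquad
-\frac13\int\frac{d\omega}{2\pi}\,\ell_3
=\frac{\hat\phi(k_1)\hat\phi(k_2)\hat\phi(k_3)}{12\pi}.
\end{equation}
We note for later use that $|D|\ge\omega^2$. Hence for $|\omega|\ge\mu$, and for
all momenta, the $O(z^{-2})$ term is bounded by
$\omega^{-2}\prod|\hat\A(k_j)|$ times a polynomial in the $|k_j|$.

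For $n=2$ we have $v=\alpha(1-\alpha)k^2$. Average the numerator over the
direction of $l$ and over $\alpha\leftrightarrow1-\alpha$. It becomes
\[
2(z^2+m^2+l^2-v)|\hat\phi|^2+4\alpha(1-\alpha)|\hat b|^2-2D|\hat a|^2
+4m\,{\rm Re}\,\hat\phi^*\hat b .
\]
The $l$-integral of $(l^2+D)^{-2}$ is $1/4\pi D$, and that of $l^2(l^2+D)^{-2}$
is $-(\ln D)/4\pi$ plus a constant. Integration by parts gives
\[
\int_0^1d\alpha\,\ln D=\ln(m^2-z^2)+\int_0^1d\alpha\,\frac{k^2-4v}{2D}.
\]
Subtracting the zero-momentum kernel, we are left with
\[
\frac1\pi\int_0^1d\alpha\,\frac{W}{\varepsilon_\alpha^2-z^2}
-\frac{m^2|\hat\phi|^2}{\pi(m^2-z^2)},
\]
where
\[
W=\Big(\varepsilon_\alpha^2-\frac{k^2}4\Big)|\hat\phi|^2
+\alpha(1-\alpha)|\hat b|^2+m\,{\rm Re}\,\hat\phi^*\hat b .
\]
Since $\int\frac{d\omega}{2\pi}(\varepsilon^2-z^2)^{-1}
=\theta(\varepsilon-\mu)/2\varepsilon$, we obtain
\begin{equation}\label{two}
\Gamma_2=\frac{\mu}{4\pi}\int\phi^2d^2x-\frac1{4\pi}\int\frac{d^2k}{(2\pi)^2}
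\int_0^1d\alpha\,\frac{\theta(\varepsilon_\alpha-\mu)}{\varepsilon_\alpha}\,W .
\end{equation}
The parity-even part of eq.(\ref{two}) is the known result \cite{Pyat,PPV,SS}.
The second term is supported at $|k|>2k_F$, that is, at $r>k_F$.

We have thus proved the following.

\medskip\noindent
{\bf Theorem 1.} {\it Let $\mu>|m|$. Every static one-loop vertex, of any order
and with any combination of $A_0$ and $A_i$ legs, whose momenta satisfy $r<k_F$
for each ordering coincides with the corresponding vertex of
\begin{equation}\label{EL}
{\cal L}'=P(\mu+eA_0)-P(\mu)
=\frac{e(\mu^2-m^2)}{4\pi}A_0+\frac{e^2\mu}{4\pi}A_0^2+\frac{e^3}{12\pi}A_0^3 .
\end{equation}
In particular, this holds whenever $\sum_j|k_j|<4k_F$.}
\medskip

The constants in these conditions cannot be increased at any order $n\ge2$. Just
above the threshold, the coefficient of $|\hat b|^2$ in eq.(\ref{two}) behaves
as $-(|k|-2k_F)^{1/2}$. Attaching $n-2$ legs $A_0$ of zero momentum
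differentiates it $n-2$ times in $\mu$. The resulting vertex is nonzero for
$r=\frac14\sum|k_j|=\frac12|k|$ arbitrarily close to $k_F$.

The $EL$ of \cite{ST} contains a transverse photon mass proportional to $\mu-m$
and a vertex $A_0A_iA_j$. Neither is present in eq.(\ref{EL}). The absence of
the first already follows from \cite{PPV,SS}.

\section{The effective Lagrangian for fields of arbitrary strength}

Theorem 1 does not by itself determine the action. Even if the field contains
only momenta $|k|\le\Lambda$, the loops with $n\ge4k_F/\Lambda$ are not covered.
Moreover, $\A R(\mu\pm i0)$ does not become small as $\mu\to\infty$, since a fast
Dirac particle acquires a finite eikonal phase. We shall show that high powers
of this operator are nevertheless small.

Outside perturbation theory the action is defined by the regularized determinant
\cite{Simon}:
\begin{equation}\label{det}
\Gamma=\Gamma_1+\Gamma_2+\Gamma_3+\int\frac{d\omega}{2\pi}\,
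\ln{\det}_4\big(1-\A R(\mu+i\omega)\big).
\end{equation}
The logarithm is continuous on each half-line $\omega\ne0$ and vanishes at
infinity. If the spectral radius of $\A R$ is less than one for all
$\omega\neq0$, the logarithm equals $-\sum_{n\ge4}\Tr(\A R)^n/n$.

\medskip\noindent
{\bf Theorem 2.} {\it Let $\phi$ and $a_i$ be Schwartz functions of any size.
For all sufficiently large $\mu$ the series $\sum\Gamma_n$ converges absolutely
to $\Gamma$, and
\begin{equation}\label{main}
\Gamma=\int{\cal L}'\,d^2x+{\cal E}(\mu),\qquad
{\cal E}(\mu)=O(\mu^{-N})\quad\mbox{for every }N .
\end{equation}
Suppose in addition that $|\partial^\beta\hat\A(k)|\le Ce^{-\delta|k|}$ for
$|\beta|\le4$. Then
\begin{equation}\label{exp}
{\cal E}(\mu)=O(e^{-4\delta'\mu})\quad\mbox{for every }\delta'<\delta .
\end{equation}}

A field that is analytic and rapidly decreasing in the strip
$|{\rm Im}\,x|<\delta$ satisfies the additional hypothesis with every smaller
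$\delta$, and so it obeys eq.(\ref{exp}).

For the proof put $\la x\ra=(1+x^2)^{1/2}$ and
\[
h=\la x\ra^{-2},\qquad G(z)=hR(z)h,\qquad U=h^{-2}\A,\qquad w(\A)=\sup_x|U(x)|,
\]
so that $\Tr(\A R)^n=\Tr(UG)^n$. We write $\|\cdot\|$ for the operator norm and
$\|\cdot\|_q$ for the Schatten norms. We use the Kato--Seiler--Simon inequality
$\|f(x)g(p)\|_3\le C\|f\|_{L^3}\|g\|_{L^3}$ (\cite{Simon}, Theorem 4.1). Below
$z=E+i\omega$ with $E$ large and $\omega\ne0$.

\medskip\noindent
{\it Bounds on the propagator.} We claim that
\begin{equation}\label{G}
\begin{array}{lll}
\|G\|\le C,& \|G\|_3^3\le CE& \mbox{for }|\omega|\le\sqrt E,\\[1mm]
\|G\|\le|\omega|^{-1},\quad& \|G\|_3^3\le C(E+|\omega|)/\omega^2\quad&
\mbox{for }|\omega|\ge\sqrt E .
\end{array}
\end{equation}
The second line follows from $|R(p)|=|\sqrt{p^2+m^2}-z|^{-1}$ and the inequality
just quoted.

For the first line we separate the forward propagation, as in the eikonal
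method. Choose a direction. Let $x=(s,y)$ and $p=(p_s,q)$ be the components along
and across it. For $|q|<E/2$ put $\kappa=\sqrt{z^2-m^2-q^2}$ with
${\rm Re}\,\kappa>0$. Then
\begin{equation}\label{split}
R(p)=\frac{M_+(q)}{p_s-\kappa}-\frac{M_-(q)}{p_s+\kappa},\qquad
M_\pm=\frac{z+H_0(\pm\kappa,q)}{2\kappa}.
\end{equation}
For large $E$ we have ${\rm Re}\,\kappa\ge E/2$ and $|M_\pm|\le3$.

Let $V$ be the first term of eq.(\ref{split}), restricted to $|q|<E/2$. Let $B$
be the second term, restricted to the half-strip
$\Sigma=\{p_s>0,\ |q|<E/2\}$. Then $R=V+B$ on $\Sigma$, and
$|B(p)|\le C/(E+|p|)$. For $\omega>0$ we have ${\rm Im}\,\kappa>0$, and the
kernel of $V$ in the variable $s$ is $i\theta(s-s')e^{i\kappa(s-s')}M_+$.
Therefore
\begin{equation}\label{volt}
\|(Vf)(s,\cdot)\|_{L^2_y}\le3\int_{-\infty}^s\|f(s',\cdot)\|_{L^2_y}\,ds' .
\end{equation}
For $\omega<0$ the same holds with the direction of $s$ reversed.

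Since $h\le\la s\ra^{-2}$ and $\int\la s\ra^{-4}ds=\pi/2$, eq.(\ref{volt}) gives
$\|hVh\|\le3\pi/2$. By Plancherel's theorem, the kernel of $V$ in position space
obeys $\int|V(s,y)|^2dy\le CE$ for every $s$. Together with
$h^2\le\la s\ra^{-2}\la y\ra^{-2}$ this gives $\|hVh\|_2^2\le CE$, and hence
$\|hVh\|_3^3\le CE$.

Now take twelve equally spaced directions. Choose smooth compactly supported
functions $\chi_1,\dots,\chi_{12}$ whose sum is $1$ near the unit circle, with
$\chi_j$ supported in $\{p_s>1/2,\ |q|<1/3\}$ relative to the $j$-th direction.
Put $\chi_0=1-\sum_{j\ge1}\chi_j$. The operators $X_j=h^{-1}\chi_j(p/E)h$ are
bounded uniformly in $E\ge1$, because
$\la x\ra^2\le2\la x'\ra^2\la x-x'\ra^2$. We have
\begin{equation}\label{part}
G=\sum_{j=1}^{12}h(V_j+B_j)h\,X_j+hR\,\chi_0(p/E)\,h .
\end{equation}
The multiplier $R\chi_0(p/E)$, like $B_j$, is bounded by $C/(E+|p|)$. So the
terms containing these multipliers have operator norm $O(1/E)$ and bounded
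$\|\cdot\|_3$ norm. This proves eq.(\ref{G}).

It follows that $\int\|G\|_3^3\,\|G\|\,d\omega\le C\mu^{3/2}$ at $E=\mu$.
H\"older's inequality then bounds the loop (\ref{ser}) with $n$ different fields:
\begin{equation}\label{multi}
|\Gamma_n[\A_1,\dots,\A_n]|\le\mu^{3/2}\prod_{i=1}^nC\,w(\A_i),\qquad n\ge4 .
\end{equation}

\medskip\noindent
{\it Convergence of the series.} We next show that for every fixed $N\ge1$
\begin{equation}\label{fact}
\limsup_{E\to\infty}\ \sup_{\omega\ne0}\|(UG)^N\|\le C\,\frac{(5w)^N}{(N-1)!},
\qquad w=w(\A),
\end{equation}
with $C$ independent of $N$ and $\A$. By eq.(\ref{G}) it suffices to consider
$|\omega|\le\sqrt E$. Since $G$ is uniformly bounded, both sides of
eq.(\ref{fact}) are continuous in $\A$ in the norm $w$. We may therefore assume
that $\hat\A$ is supported in a disc $|k|\le\Lambda$.

Insert $1=\sum_{j=0}^{12}X_j$ to the right of $(UG)^N$. The term with $X_0$ is
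$O(1/E)$. For $j\ge1$ we have
\[
(UG)^NX_j=h^{-1}(\A R)^N\chi_j(p/E)\,h .
\]
Each factor $\A$ changes the momentum by at most $\Lambda$. Once $E>6N\Lambda$,
all intermediate momenta stay in $\Sigma_j$, and every $R$ can be replaced by
$V_j+B_j$. The terms containing at least one $B_j$ are $O(1/E)$ at fixed $N$.

The remaining term is $UhV_j(\A V_j)^{N-1}hX_j$. By eq.(\ref{volt}), its
integrations are ordered along the $s$ axis. Each of the $N-1$ inner vertices is
bounded by $w\la s\ra^{-4}$. The norm of this term is therefore at most
\[
w\cdot\frac\pi2\cdot3^N\,\frac{(\pi w/2)^{N-1}}{(N-1)!}\,\|X_j\|
\le\frac{(5w)^N}{(N-1)!}\,\|X_j\| ,
\]
which proves eq.(\ref{fact}).

Given any $K>1$, choose $N$ so that the right side of eq.(\ref{fact}) is less
than $K^{-N}$. Writing an arbitrary $n$ as a multiple of $N$ plus a remainder,
we get $\|(UG)^n\|\le C_KK^{-n}$ for all $n$ and all $E\ge E_K$. For $n\ge4$,
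\[
|\Tr(UG)^n|\le\|UG\|_3^3\,\|UG\|\,\|(UG)^{n-4}\| ,
\]
and hence
\begin{equation}\label{tail}
|\Gamma_n|\le C_K\,\mu^{3/2}K^{-n},\qquad n\ge4,\quad\mu\ge E_K .
\end{equation}
Thus the series converges absolutely to the action (\ref{det}), however strong
the field.

\medskip\noindent
{\it The remainder.} Split the field as $\A=\sum_{j\ge1}\A^{(j)}$ by a smooth
partition of unity in momentum space, with uniformly bounded derivatives, so
that $\hat\A^{(j)}$ is supported in $j-2\le|k|\le j$. Then
\[
w_j\equiv w(\A^{(j)})\le C\int|(1-\nabla_k^2)^2\hat\A^{(j)}|\,d^2k .
\]
Hence all the sums $S_N=\sum j^Nw_j$ are finite. Under the additional hypothesis
$S=\sum e^{\delta''j}w_j$ is finite as well, where we fix
$\delta'<\delta''<\delta$.

Expand each $\Gamma_n$ in the fields $\A^{(j_1)},\dots,\A^{(j_n)}$ and put
$J=\sum j_i$. If $J<4k_F$, the loop is analytic on and to the right of the
contour, uniformly in the momenta. The integrations can then be interchanged,
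and by Theorem 1 the term equals the corresponding term of $\int{\cal L}'d^2x$.
So only the terms with $J\ge4k_F$ contribute to ${\cal E}$. Note also that
$k_F=\mu+O(1/\mu)$.

For $n=1$ there is no remainder. For $n=2$ the required bounds are immediate
from eq.(\ref{two}).

For $n=3$, the remark after eq.(\ref{three}) and eq.(\ref{G}) show that
$\Gamma_3$ is a continuous trilinear form on the Schwartz space. The expansion
is therefore legitimate. A term with $J\ge4k_F$ would equal its
$\mu$-independent local value if the chemical potential were $\mu'=J+|m|$. Move
the contour from ${\rm Re}\,z=\mu$ to ${\rm Re}\,z=\mu'$ in the upper and lower
half-planes separately. By eq.(\ref{G}) the segments at infinity give nothing,
and the two segments along the real axis give at most
$CJ^2w_{j_1}w_{j_2}w_{j_3}$. The sum of these bounds over $J\ge4k_F$ satisfies
eq.(\ref{main}), and eq.(\ref{exp}) under the additional hypothesis.

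For $n\ge4$, eq.(\ref{multi}) gives
\begin{equation}\label{low}
|\Gamma_n|\le\mu^{3/2}C^n\sum_{J\ge4k_F}w_{j_1}\cdots w_{j_n}.
\end{equation}
Under the additional hypothesis this is at most
$\mu^{3/2}(CS)^ne^{-4\delta''k_F}$, and we may assume $CS>1$. Choose
$\epsilon>0$ with $\epsilon\ln(CS)<4(\delta''-\delta')$. The orders
$n\le\epsilon\mu$ then contribute $O(e^{-4\delta'\mu})$. So do the orders
$n>\epsilon\mu$, by eq.(\ref{tail}) with $K=e^{4\delta/\epsilon}$. This proves
eq.(\ref{exp}).

For a general Schwartz field, one of the $j_i$ in eq.(\ref{low}) is at least
$4k_F/n$. The sum there is thus at most $nS_0^{n-1}S_N(n/4k_F)^N$. The orders
$n\le\ln\mu$ contribute $O(\mu^{c-N}(\ln\mu)^{N+2})$, with $c$ independent of
$N$. The orders $n>\ln\mu$ contribute $O(\mu^{3/2-\ln K})$ by eq.(\ref{tail}).
Since $N$ and $K$ are arbitrary, eq.(\ref{main}) follows. Theorem 2 is proved.

\medskip\noindent
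{\it The rate $4\delta$ is optimal.} Take $\phi=0$ and
$\hat a_i=i\epsilon_{ij}k_j\la k\ra^{-1}e^{-\delta\la k\ra}$. The integrand in
eq.(\ref{two}) then has a definite sign, and $\Gamma_2=-e^{-4\delta\mu+o(\mu)}$.
Higher orders cannot cancel this uniformly in the coupling. Indeed, let
${\cal E}(\mu;\tau)$ be the remainder for the field $\tau\A$. Our estimates bound
the sum of the absolute values of all orders. Applied to $2\A$, they show that
${\cal E}(\mu;\tau)$ is analytic and $O(e^{-4\delta'\mu})$ in the disc
$|\tau|<2$, for every $\delta'<\delta$. Suppose it were
$O(e^{-(4\delta+\eta)\mu})$ uniformly on $0\le\tau\le1$, for some $\eta>0$. The
two-constants theorem, with $\delta'$ close to $\delta$, would give a rate
greater than $4\delta$ on the circle $|\tau|=3/2$. Cauchy's formula would give
the same rate for $\Gamma_2$, which is a contradiction.

\section{Magnetic field and static interaction of charges in the medium}

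Let us apply eq.(\ref{EL}) to the two problems studied in \cite{ST}. Put
$g=\gamma e^2$, where $-F_{\mu\nu}^2/4\gamma$ is the Maxwell Lagrangian. Let
$m_{CS}$ be the classical Chern--Simons mass, including the contribution of the
regulator. With an external particle density $n_e$ and a neutralizing background
$\bar n$, the static Lagrangian is
\begin{equation}
{\cal L}=\frac{(\nabla\phi)^2-b^2}{2g}+\frac{m_{CS}}{g}\,\phi\,b+{\cal L}'
+(n_e-\bar n)\phi .
\end{equation}
Let $u=-\phi$ be the potential energy of a test fermion, and let $b_0$ be the
magnetic field at infinity, where $u\to0$. Neutrality requires
$\bar n=P'(\mu)+m_{CS}b_0/g$. Since ${\cal L}'$ does not contain $a_i$, the
equation for the magnetic field integrates at once:
\begin{equation}\label{bfield}
b=b_0-m_{CS}\,u .
\end{equation}
Gauss's law then closes:
\begin{equation}\label{gauss}
-\nabla^2u+\lambda^2u-\frac{g}{4\pi}u^2=g\,n_e,\qquad
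\lambda^2=\frac{g\mu}{2\pi}+m_{CS}^2 .
\end{equation}
The magnetic field generated by a charge is thus proportional to its
electrostatic potential and is screened over the same length $1/\lambda$. It
vanishes if $m_{CS}=0$. The applied field $b_0$ drops out of eq.(\ref{gauss}).

Let $n_e\ge0$ be smooth, axially symmetric and supported in $\rho\le\rho_0$.
Consider a decaying axially symmetric solution with $u<\mu-|m|$, so that the
medium is nowhere depleted. Then $F(u)=\lambda^2u-gu^2/4\pi$ has the sign of $u$.
At a negative minimum of $u$ the left side of eq.(\ref{gauss}) would be negative,
so $u\ge0$. For $\rho>\rho_0$ it follows that $(\rho u')'=\rho F(u)\ge0$. If $u'$
were positive at some such point, $u$ would grow at least logarithmically.
Hence $u'\le0$ everywhere outside the source, and the force on a like charge is
never attractive. The potential minimum found in \cite{ST} came from the vertex
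$A_0A_iA_j$, which is zero by Theorem 1.

These statements concern the field equations of the $EL$ (\ref{EL}). Point
sources and magnetic fields of nonzero total flux lie outside the hypotheses of
Theorem 2. The Friedel oscillations caused by the former and the
de Haas--van Alphen oscillations in a uniform field are not described by
eq.(\ref{gauss}).

\section{Conclusions}

The main result is that the static one-loop action of a dense planar Dirac
medium reduces to the local pressure $P(\mu+eA_0)$. For each vertex this is an
identity in the domain $r<k_F$. For the full determinant it holds at any fixed
field strength, with the errors (\ref{main}) and (\ref{exp}) as $\mu\to\infty$.
In particular, the medium cancels the entire nonlocal action of the vacuum to
this accuracy.

The derivation never uses commutativity of the fields. In Section 2 a colour
trace factors out of each ordered loop, and Section 3 relies only on norms. Both
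theorems therefore hold for Hermitian matrix-valued potentials, that is, for the
quark loop of $QCD_{2+1}$, with ${\cal L}'={\rm tr}\,[P(\mu+\phi)-P(\mu)]$. The
number of space dimensions, on the other hand, matters. In three dimensions
eq.(\ref{rat}) contains half-integer powers of $D$, a cut extends to infinity,
and the contour argument fails.

Within the $EL$ obtained, the three-photon interaction provides no mechanism
for binding electrons. A static attraction would have to come from momentum
transfers beyond the domain of Theorem 1, from Landau quantization, or from
higher loops.

\end{document}
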